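# The Normalization of Gauge Couplings in Grand Unified Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We start from the demand that a unified theory leave three chiral families and no other chiral matter. We prove that anomaly-free $SU(N)$ theories meeting this demand realize a dense set of coupling ratios. In particular, the two values of the axion anomaly ratio found for $N\le37$ are not the only ones. We then turn to supersymmetric theories and prove that asymptotic freedom leaves only $\sin^2\theta_W=3/8$ or $3/10$, for every simple group, embedding and representation.

## 1 Introduction

The standard model has three independent gauge couplings. Once it is embedded in a simple group $G$, their inverse squares at the unification scale stand in the ratio $k_3:k_2:k_Y$ of the embedding indices. These indices fix the weak angle, and also the ratio of the electromagnetic and colour anomalies of an axion [1]:
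$$\sin^2\theta_W=\frac{k_2}{k_2+k_Y},\qquad \frac{\mathcal E}{\mathcal N}=\frac{k_2+k_Y}{k_3}.$$

The review [2] counts the meeting of the supersymmetric couplings among the best evidence for unification. That test takes as an input the canonical ratio $1:1:5/3$ of $SU(5)$ [3], which gives $3/8$ and $8/3$. It is not obvious that the observed fermions force this ratio, since any number of heavy vector-like fermions may accompany them.

Fonseca [4] scanned groups of low rank and representations of bounded size, and found only the canonical ratio. Agrawal, Nee and Reig [5] recently found embeddings with $\mathcal E/\mathcal N=2/3$, beginning at $SU(12)$, and classified all $SU(N)$ theories whose fermions carry at most two indices. They also showed that, for arbitrary representations, $8/3$ and $2/3$ are the only values in $SU(N)$ with $N\le37$ and in the other simple groups. Larger $N$ was left open.

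Our purpose is to settle the general question. Chirality and anomaly cancellation alone allow essentially any normalization. Asymptotic freedom reduces the possibilities to a short list, and in the supersymmetric case to two.

## 2 Chiral fermions

We identify representations with their characters and allow negative multiplicities. Put
$$\mathbf 4=(3,1)_{1/6}+(1,1)_{-1/2},\qquad \delta=\mathbf4-\bar{\mathbf4},\qquad \xi=(1,2)_0-(1,1)_{1/2}-(1,1)_{-1/2}.$$
Multiplying out shows that $\Delta=\delta\xi$ is one family minus its conjugate. This is the Pati–Salam structure [6]. Left-handed fermions in a representation $V$ of $G$ give three families and otherwise vector-like matter exactly when
$$V-\bar V=3\Delta \tag{1}$$
on the standard model group. Negative multiplicities in $V$ are harmless, since $-U$ can be replaced by $\bar U$.

For $G=SU(N)$ the embedding is specified by the branching $F$ of the fundamental representation. The possible $V$ form the ring $\mathcal S=\mathbb Z[\Lambda^1F,\Lambda^2F,\dots]$. It contains the Adams operations $\psi^jF(x)=F(x^j)$. With $D=F-\bar F$ and $E=F+\bar F$,
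$$\Lambda^2F-\Lambda^2\bar F=\tfrac12(DE-\psi^2D). \tag{2}$$

We shall need $\rho_j=\psi^j\delta/\delta$. Up to a monomial it equals $\prod_{a=1}^3(1+x_a+\dots+x_a^{j-1})$, where the $x_a$ are the weights of $(3,1)_{-1/3}$. Hence $\rho_2=\mathbf4+\bar{\mathbf4}$, and at any complex point at most three of the $\rho_j$ with $j$ prime vanish.

The two-index theorem of [5] (Table S3 there) reads as follows. If $V$ is built from tensors with at most two indices, then, up to conjugation and neutral singlets, $F$ is $\mathbf5$, or $2\cdot\mathbf5+\bar{\mathbf5}$, or
$$F=n_+\mathbf4+n_-\bar{\mathbf4}+k_2\xi,\qquad n_-\ge k_2,\quad (k_2,\,n_+-n_-)=(1,1),(1,3),(3,1). \tag{3}$$
All of these occur. The first two have the canonical ratio. For (3), $k_3=n_++n_-$ and $k_Y=\frac23k_3-k_2$.

Our first result removes all restrictions on $N$ and $V$.

**Theorem 1.** *Given any ratio of three positive numbers, there is an anomaly-free $SU(N)$ theory satisfying (1) whose $k_3:k_2:k_Y$ is as close to it as desired. Thus the pairs $(\sin^2\theta_W,\mathcal E/\mathcal N)$ are dense in $(0,1)\times(0,\infty)$.*

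For the second, remove all self-conjugate representations and conjugate pairs from $V$. Let $\ell$ be the Dynkin index of what remains, with $\ell(F)=1$. Asymptotic freedom requires $\ell\le11N$, and with supersymmetry $\ell\le6N$. The latter bound also covers finite theories.

**Theorem 2.** *Let $G$ be simple and let $V$ be anomaly-free and satisfy (1). If $G=SU(N)$ with $N\ge12$, assume $\ell\le11N$. Then either the ratio is canonical, or $F$ is of the form (3), up to conjugation and neutral singlets, with*
$$(k_3,k_2)=(3,1),(5,1),(7,1),(9,1),(11,1),(7,3),(9,3),(11,3).$$
*If $\ell\le6N$, the only non-canonical case is $(5,1)$, for which $\sin^2\theta_W=3/10$.*

## 3 Non-canonical normalizations

We prove Theorem 1, using standard commutative algebra [7]. Take $H=U(3)\times SU(2)$, where the fundamental of $U(3)$ is $(3,1)_{1/6}$. Let $T$ be its maximal torus. Let $W$ be the group generated by the Weyl group and $x\mapsto x^{-1}$; it has order 24 and exponent 6. The self-conjugate characters form the ring $R^+$ of functions on the affine variety $\mathcal T=T/W$.

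*The ansatz.* We look for
$$F=\tfrac12(\delta A+E),\qquad A,E\in R^+,\quad A(1)=1 .$$
Since $\delta$ vanishes to exactly third order at the identity, $F$ has unit determinant and a non-zero cubic trace. Since $\Delta$ has no cubic term, any $V$ with $V-\bar V=\Delta$ is then anomaly-free. It suffices to find such a $V$ and take three copies.

Let $\mathcal J=\{2,3,5,7,11\}$. Take positive integers $b_j$, $j\in\mathcal J$, with $b_2\ge3$ odd and the others even. Put
$$\Gamma_A=2\xi+\sum_{j\in\mathcal J}b_j\rho_j\,\psi^jA,\qquad \varepsilon=AE-\Gamma_A .$$
By (2), the element $V_0=\Lambda^2F+\frac12\psi^2F-\frac12\sum_j b_j\psi^jF$ of $\mathcal S$ satisfies
$$V_0-\bar V_0=\Delta+\tfrac12\delta\varepsilon . \tag{4}$$

The error $\varepsilon$ vanishes for $A=1$ and $E=E_*:=\Gamma_1$, which generalizes the construction of [5]. For other $A$ we cannot divide by $A$. Instead we make $\varepsilon$ vanish to high order at finitely many points. We then choose $F$ so generically that any such error can be cancelled within $\mathcal S$.

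*Special points.* A *pair* means two distinct points of $\mathcal T$, or a point with a non-zero tangent vector. Pairs form a family of finite dimension $n_0\ge8$. Choose $B$ so that there are at least $3n_0+40$ primes between 13 and $B$. Let $r$ be a common multiple of all $a'^6-a^6$ with $1\le a<a'\le11B$.

Call $x$ *special* if $x^r=1$, and *ordinary* otherwise. For ordinary $x$, the powers $x^a$ with $1\le a\le11B$ are distinct in $\mathcal T$. Indeed, $x^a=\sigma(x^{a'})$ with $\sigma\in W$ implies $x^{a^6}=x^{a'^6}$.

We fix the $b_j$ so that $E_*$ vanishes at no special point. This excludes only finitely many hyperplanes, because at each point some $\rho_j$ is non-zero.

Near the special points expand $f(xe^X)=\sum_df_d(x;X)$, with $f_d$ of degree $d$ in $X$. The $W$-invariant terms form a finitely generated graded ring $\mathcal O=\bigoplus_d\mathcal O_d$. Let $I_L$ be the ideal of functions that are $O(X^L)$ at all special points. The order $L$ is fixed below. We need three conditions.

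(a) The $\psi^iE$, $i\le B$, separate every pair supported at ordinary points. At each ordinary point, one of them takes a value that $E$ takes at no special point.

(b) The $\rho_i\psi^iA$, $i\le B$, have no common zero at an ordinary point.

(c) Products of the $E_d$, $0<d<L$, span $\mathcal O_{d'}$ for every $d'\ge L$.

*Condition (c) and the choice of $L$.* Suppose that $A=1$ at the special points. Suppose that near them $E=\Gamma_A/A$, except that near the identity we allow two further parameters:
$$E=\beta+(\Gamma_A+\kappa\rho_2\psi^2A)/A . \tag{5}$$
For $d>0$, $E_d$ equals $C_dA_d$ plus terms involving only lower components of $A$. Here
$$(C_dA_d)(x)=\sum_jb_jj^d\rho_j(x)A_d(x^j)-E_*(x)A_d(x),$$
with the additional term $8\kappa(2^d-1)A_d(1)$ at $x=1$.

This operator is triangular with respect to the order $e$ of $x$. Only primes $j\nmid e$ contribute to the sum in a diagonal block. For these, $\rho_j(x)\ne0$ and $x\mapsto x^j$ is a permutation, so the largest such $j$ dominates at large $d$. If there is no such $j$, the block is $-E_*(x)\ne0$.

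At the identity the block is the number $\sum_j b_jj^3(j^d-1)+8\kappa(2^d-1)$. It vanishes for at most one $d$, because $(j^d-1)/(2^d-1)$ increases with $d$ for $j>2$. Thus, beyond a degree independent of $\kappa$, at most one $C_d$ fails to be invertible.

Over $\mathbb C$, the ring $\mathcal O$ is a product of graded algebras, one for each special point of $\mathcal T$. Each is generated in all high degrees by finitely many elements of distinct, arbitrarily large degrees. To see this, take powers $\theta_i$ of a homogeneous system of parameters. Take homogeneous generators $e_j$ of the algebra as a module over $\mathbb C[\theta]$, and adjoin $e_j\theta_i^{n_{ij}}$ with suitable large exponents.

Doing this for all factors, three times over, gives three disjoint blocks of large degrees and an $L$ exceeding them all. For each block, some choice of the $E_d$ with $d$ in that block ensures (c). Since $\mathcal O$ is finitely generated, (c) need only be checked in finitely many degrees, so these choices form a dense open set.

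For any $\kappa$, the $E_d$ of two blocks can serve as independent coordinates in place of the $A_d$. Hence *for every $\kappa$, condition (c) fails only in codimension at least two in the space of the $A_d$, $0<d<L$.*

*Conditions (a) and (b).* Fix a pair at ordinary points, one of which is $x$. For primes $13\le i\le B$ put $u_i=x^i$.

Discard the $i$ for which the $i$-th power map collapses the pair. This requires $x/\sigma(x')$ to have order $i$ for some $\sigma\in W$, where $x'$ is the other point, or $x$ itself for a tangent vector. So at most 24 primes are discarded. After discarding at most one more, $u_i$ is ordinary, and so are at least four of the five $u_i^j$, $j\in\mathcal J$.

If there is a second point $x'$, each $u_i$ coincides in $\mathcal T$ with $x'^{\,i'}$ or $x'^{\,i'j}$ for at most one $i'$. A directed graph of out-degree at most one is three-colourable. We may therefore keep at least $n_0+2$ primes with no such coincidence between different ones.

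Consider first $E=\Gamma_A/A$, at points where all $\psi^iA$ with $i\le B$ are non-zero. Let $A-1$ range over a finite-dimensional space $\mathcal U\subset I_1$. We take $\mathcal U$ large enough to prescribe the $A_d$ with $0<d<L$, and the values and first derivatives at any $12B$ ordinary points.

- The equation $\Gamma_A(u_i)=0$ is a non-trivial affine condition on the values $A(u_i^j)$, since $\rho_j(u_i)\neq0$ for some $j$ with $u_i^j$ ordinary. These conditions are independent for different $i$.
- Suppose $\Gamma_A(u_i)\ne0$. The failure of $\psi^iE$ to separate two points reads
$$\Gamma_A(u_i)A(x'^{\,i})=\Gamma_A(x'^{\,i})A(u_i).$$
This is a polynomial equation for $A(u_i)$ with non-zero constant term. For a tangent vector, failure is instead a non-trivial linear equation for the derivative of $A$ at $u_i$. In either case the unknown occurs in none of the other retained equations.

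Each retained prime therefore costs one dimension. The same holds for the requirement that $E(u_i)$ lie in a given finite set. Since pairs vary in only $n_0$ dimensions, *(a) holds for $A$ outside a proper closed subset of $1+\mathcal U$.*

Consider next arbitrary polynomial $A$ and $E$, and add to each an element of a sufficiently large finite-dimensional subspace of $I_L$. The values and derivatives at the $u_i$ are now directly free. Also $\rho_i(x)=0$ for at most three primes $i$. The same count shows that *(a) and (b) fail only in codimension at least two.*

*What the conditions imply.* For $i\equiv1\pmod r$ we have $(\psi^iE)_d=i^dE_d$. Inverting a Vandermonde matrix gives rational combinations $g_d$ of the $\psi^iE$, $i\le rL$, with $g_d=E_d+O(X^L)$.

Let $P(Z)=\prod_x(Z-E(x))$, the product being over special $x$. Let $\gamma_1,\gamma_2,\dots$ be the finite list consisting of:

- the monomials in the $g_d$, $0<d<L$, of total degree between $L$ and $2L$;
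- the functions $P(\psi^iE)^L$, $i\le B$.

All of them lie in $I_L$ and depend polynomially on $E$.

Suppose the ring of functions, with coefficients extended as below, is a finite module over a Noetherian subring $\mathcal S'$ containing these $\psi^iE$. Let $\mathfrak n$ be a maximal ideal of $\mathcal S'$, and let (a) and (c) hold over the algebraic closure of its residue field. We claim that
$$I_L=\sum_a\gamma_a\,\mathcal S'\quad\text{locally at }\mathfrak n. \tag{6}$$

If some $P(\psi^iE)\notin\mathfrak n$, the points over $\mathfrak n$ are ordinary. By (a) the geometric fibre is a single reduced point. Nakayama's lemma then shows that the two rings coincide at $\mathfrak n$, and one $\gamma_a$ is a unit there.

Otherwise all points over $\mathfrak n$ are special, by (a). Then $I_{L'}\subset\mathfrak nI_L$ locally, for large $L'$. Condition (c) gives $I_L=\sum_a\gamma_a\mathcal S'+I_{L'}$, and Nakayama's lemma again yields (6).

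*A curve of approximate solutions.* This step will control the finitely many primes at which genericity cannot be arranged.

Write $\lambda E$ for the list $\Lambda^iE$, $i\le\max(rL,\dim E_*)$, defined for rational $E$ by Newton's formulas. The weight multiplicities of $E_*$ are non-negative, and its weights include those of $\mathbf4$ and the doublet. Hence $R^+$ is finite over $\mathbb Z[\lambda E_*]$, and $E_*(x)\ne E_*(1)$ for special $x\ne1$.

Choose a rational $A'\in\mathcal U$ such that $A=1+sA'$ and $E_\infty=\Gamma_A/A$ satisfy (a) and (c) for an indeterminate $s$. In $(R^+\otimes\mathbb Q)[[s]]$, let $\mathcal S'$ be the closed $\mathbb Q[[s]]$-subalgebra generated by $\lambda E_\infty$. The larger ring is finite over $\mathcal S'$, because it is so modulo $s$.

After inverting $s$, both rings are affinoid algebras over $\mathbb Q((s))$. Their maximal ideals are points over finite extensions of that field [7], and no $\psi^iA$ vanishes at such a point. Thus (6) holds at every maximal ideal.

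Let $h_b$ be finitely many generators of $I_L\cap R^+$ over $\mathbb Z[\lambda E_*]$. Clearing powers of $s$ and truncating, we obtain an integer $c\ge0$ and rational polynomials $Q_{ab}$ such that
$$\sum_a\gamma_a\,Q_{ab}(s,\lambda E)\equiv s^ch_b\pmod{s^{c+1}} \tag{7}$$
for $E=E_\infty$. The same congruence holds for the polynomial
$$E(s)=\Gamma_A\sum_{n=0}^{c+L}(-sA')^n ,$$
whose error $\varepsilon$ lies in $s^{c+1}I_L$.

*The family.* Choose a finite-dimensional space $\mathcal W'\subset R^+\otimes\mathbb Q$. It should contain $1$, $\mathcal U$, the coefficients of $E(s)$, the subspace of $I_L$ used for (a) and (b), and lifts of all expansions modulo $I_L$.

We need a true self-conjugate representation $\Pi$ with three properties:

- it is $O(X^L)$ at all special points other than 1;
- it contains $\mathbf 4$, the doublet, and every irreducible representation occurring in $\mathcal W'$ or $\delta\mathcal W'$;
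- its indices are close to the desired ratio.

To construct it, choose a basis of the weight lattice and sum the weights with coordinates $0,\dots,r-1$. This sum vanishes at the special points other than 1. Multiply together its $W$-images, an irreducible character of sufficiently dominant highest weight, and the conjugate of that character. By Weyl's formula the product $\Pi_0$ is a true representation.

Now take $\Pi=\Pi_0^L(\Pi_1+n\Pi_2)$. Here $\Pi_1$ supplies the required constituents. The representation $\Pi_2$ is self-conjugate, with very large quadratic Casimirs chosen to give approximately the desired ratio, and $n$ is large.

Let $\mathcal W$ be the self-conjugate part of the span of the constituents of $\Pi$. Let $\mathcal F$ consist of all $(A,E,\kappa,\beta)$ such that:

- $A\in\mathcal W'$ and $E\in\mathcal W$;
- $A=1$ at the special points;
- up to $O(X^L)$, $E$ is given by (5) at the identity and by $\Gamma_A/A$ at the other special points.

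This is an affine space with two groups of coordinates. The first group consists of the $A_d$, $0<d<L$. At the identity we replace these by the components of $\rho_2\psi^2A/A-\rho_2$, a triangular change with diagonal entries $8(2^d-1)$. The second group consists of $\kappa$, $\beta$ and the parts of $A$ and $E$ in $I_L$. For fixed values of the first group, $F$ is affine in the second.

We place the origin at $(1,E_*,0,0)$. The curve $(1+sA',E(s),0,0)$ lies in $\mathcal F$ and passes through the origin.

*A single prime.* Fix any prime $p$, and let $s$ be a high power of $p$. In this step $O(\cdot)$ refers to the $p$-adic size of coefficients, with constants independent of $s$. Take any member of $\mathcal F$ within $O(s^{c+1})$ of the corresponding point of the curve. Its $F$ is $p$-integral, being close to the integral character $(\delta+E_*)/2$.

Equation (7) now holds with a remainder $O(s^{c+1})$, and this remainder lies in $I_L$. Any integral $f$ in the $p$-adic completion of $I_L$ can be written as $\sum_bh_bQ'_b(\lambda E_*)$, where the $Q'_b$ are integral convergent power series. Therefore
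$$f-s^{-c}\sum_{a,b}\gamma_aQ_{ab}(s,\lambda E)\,Q'_b(\lambda E)$$
lies in $I_L$ and is $O(s)$. Iterating gives $f=Q(\lambda E)$ for a convergent series $Q$ with coefficients $O(s^{-c})$.

Since $E(1)$ stays away from the other special values of $E$, there is a polynomial $\eta$ in $E$, with bounded coefficients, that equals $1+O(X^L)$ at the identity and $O(X^L)$ at the other special points. The function
$$\big[\varepsilon-\eta(\beta A+\kappa\rho_2\psi^2A)\big]/A$$
lies in $I_L$ and is $O(s^{c+1})$. It therefore equals $Q(\lambda E)$ with coefficients $O(s)$. By (4),
$$V=V_0-\tfrac12FQ(\lambda E)-\tfrac12\eta(\beta F+\kappa\psi^2F)$$
satisfies $V-\bar V=\Delta$. For $p$-adically small $s$, this $V$ lies in the $p$-adic closure of $\mathcal S$.

Thus *for each $p$ there is a congruence class of the coordinates, modulo a power of $p$, on which the problem is solved $p$-adically.* The family $\mathcal F$ does not depend on $p$.

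*Choice of the integers.* Conditions (a)–(c) fail on $\mathcal F$ only in codimension at least two. They therefore hold off the common zeros of two coprime integer polynomials $f_1,f_2$. By Chevalley's theorem, the same is true in all but finitely many characteristics.

Let $M$ be divisible by those exceptional primes, by $6r$, and by all denominators in the coordinates and in the $g_d$. Let it also be divisible by the contents of $f_1,f_2$ and by all primes up to their degrees. For each $p\mid M$ we impose the congruence class just found.

We choose integer coordinates one at a time, in an elementary form of the sieve of Ekedahl and Poonen [8]. At each stage we keep $f_1,f_2$ coprime over $\mathbb Q$, and not both identically zero modulo any $p\nmid M$.

Regard $f_1,f_2$ as polynomials in the later coordinates. Their coefficients are polynomials in the current coordinate with no common root, so they generate an ideal containing a non-zero integer. Only the primes dividing that integer can cause trouble. Each such $p\nmid M$ exceeds the degrees, and so admits a good residue. Coprimality is lost for only finitely many values. Hence each coordinate may be taken arbitrarily large within some arithmetic progression. Unimodular linear changes of the coordinates not yet chosen are also allowed.

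We use this freedom twice.

First, send the last coordinate of the first group far along the direction of the expansion of $\Pi$ at the identity. Apart from its constant term, the expansion of $\rho_2\psi^2A/A$ below order $L$ is then $\tau$ times that of $\Pi$, plus a bounded remainder, with $\tau$ large.

The second group consequently contains a rational direction that leaves $A$ fixed, changes $\kappa$ by one, and changes $E$ by $\tau\Pi$ plus a bounded element of $\mathcal W$. For large $\tau$, this change contains every constituent of $\Pi$ with positive coefficient. Send the very last coordinate far in that direction.

The resulting $F$ has integer, non-negative multiplicities and is faithful. Its indices are as close to the ratio of $\Pi$ as we wish. Conditions (a)–(c) hold modulo every $p\nmid M$.

*Conclusion.* Since $F$ is a faithful representation, the character ring of $H$ is finite over $\mathcal S$. It is therefore finite over the self-conjugate subring $\mathcal S^+$, which is a finitely generated ring. The elements $V-\bar V$, $V\in\mathcal S$, form an $\mathcal S^+$-module. Whether $\Delta$ belongs to it can be tested at each maximal ideal $\mathfrak n$ of $\mathcal S^+$. Let $p$ be the residue characteristic.

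If $p\mid M$, membership follows from the $p$-adic solution and Krull's intersection theorem.

If $p\nmid M$, it suffices by (4) to show that $\varepsilon\in\sum_i\rho_i\psi^iA\,\mathcal S^+$ locally. The proof of (6) leaves three cases.

- The point over $\mathfrak n$ is ordinary. Then $\mathcal S^+$ and $R^+$ coincide locally, and (b) gives the claim.
- The points over $\mathfrak n$ are special and differ from 1. Then $A$ is a local unit, and $\varepsilon\in I_L=AI_L\subset A\,\mathcal S^+$.
- The identity lies over $\mathfrak n$. It is then the only point there, because the $\Lambda^iE$ determine the eigenvalues of a faithful representation. The previous argument applies to $\varepsilon-\beta A-\kappa\rho_2\psi^2A$.

This proves Theorem 1.

[This is an existence proof and gives no useful bound on $N$. By [5], a third value of $\mathcal E/\mathcal N$ needs $N\ge38$. The least such $N$ remains unknown.]

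## 4 Supersymmetric unification

We now prove Theorem 2, without any assumption on the hypercharges in $F$. The low-rank cases overlap with the scan of [4] and the representation-independent analysis of [5]. We give short direct derivations of them, and use [5] only for the two-index theorem.

For a standard model generator $X$, let $u$ and $w$ be the quadratic and cubic traces of its colour part in the triplet. Let $\pm\sqrt v$ be its weak eigenvalues in the doublet, and $y$ the coefficient of $6Y$. The lowest non-vanishing order of (1) is
$$\mathrm{Tr}_VX^5=60\,(w+3uy-24y^3)(v-9y^2). \tag{8}$$
The right side is proportional to the product of the five weights of the $\mathbf5$. The canonical ratio corresponds to the quadratic form $u+2v+30y^2$. Only $SO(4n+2)$, $E_6$ and $SU(N)$ have complex representations [9].

*Orthogonal groups.* For $SO(4n+2)$, $V-\bar V$ is odd in each of the $2n+1$ Cartan coordinates, and so is divisible by their product. Equation (8) and the rank force $n=2$. They also show that the five coordinates restrict to multiples of the weights of the $\mathbf 5$.

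The $\mathbf{10}$ then has no weight charged under both non-abelian factors. Each of its irreducible constituents has a single Weyl orbit of weights, and so is a triplet, an antitriplet or a doublet. Hence $\mathbf{10}=\mathbf5+\bar{\mathbf5}$, and the ratio is canonical.

*The group $E_6$.* The centralizer of hypercharge is a Levi subalgebra, so the standard model lies in $SO(10)\times U(1)$ or $SU(6)\times SU(2)$. Colour is a root subalgebra, except when the $\mathbf6$ of $SU(6)$ branches as $6$, $3+\bar3$ or $3+3$. The first of these leaves too little rank for the electroweak group. The second makes every representation self-conjugate. The third makes the spectrum symmetric under $Y\to-Y$.

Thus the standard model lies in $SU(3)^3$. Let $L_n$ and $R_n$ be the traces of $X^n$ in the two colourless factors. Then
$$\mathrm{Tr}_{27}X^5=10\,[\,w(L_2-R_2)+u(L_3-R_3)+R_3L_2-R_2L_3\,].$$
This must be a non-zero multiple of (8), since $E_6$ has only one quintic invariant.

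If $SU(2)$ acted as a triplet in either factor, $v$ would divide $y^3(v-9y^2)$. So it acts as a doublet, and in just one factor, say $L$, since the $wv$ term is non-zero. The terms in $w$ and $u$ give $L_2=2v+6y^2$ and $R_2=24y^2$. Hence $u+L_2+R_2$ is the canonical form.

*The quintic equation for $SU(N)$.* Write $t_n=\mathrm{Tr}_FX^n$. For a representation $V$ with anomaly $a_V$,
$$\mathrm{Tr}_VX^5=(a_V-12m')\,t_5+10m\,t_2t_3$$
with *integers* $m,m'$. For $\Lambda^jF$, expanding $\prod_i(1+\tau e^{X_i})$ shows that $m=m'$ is the coefficient of $\tau^j$ in $\tau^2(1-\tau)(1+\tau)^{N-5}$. Integrality is preserved by sums and tensor products. For $S^2F$ one has $m=-m'=1$.

When $a_V=0$, equation (8) becomes
$$m\,t_2t_3-\tfrac65m't_5=6(w+3uy-24y^3)(v-9y^2). \tag{9}$$
Let $a_3w$ be the colour term of $t_3$. Let $\frac56a_5uw$ and $20a_{32}wv$ be the corresponding terms of $t_5$. Thus $a_{32}$ sums the colour anomaly times the weak index over the constituents of $F$. A triplet contributes $(1,1,1)$ to $(k_3,a_3,a_5)$, and a sextet contributes $(5,7,31)$. The $wv$ and $uw$ terms of (9) give
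$$mk_2a_3-12m'a_{32}=3,\qquad mk_3a_3=m'a_5. \tag{10}$$

Hence $m$, $k_2$ and $a_3$ are odd. So is $k_3$, because $k_3\equiv a_3\pmod2$, as one checks on the generators $3$ and $\bar3$ of the character ring. If $a_{32}=0$, then $k_2a_3$ divides 3.

Suppose that $F$ contains only weak-singlet triplets and antitriplets, and colourless states. Then $m'=mk_3$, and $k_2\in\{1,3\}$, so the only weak multiplets are doublets. Let $h_i$ be $6Y$ on a triplet or $-6Y$ on an antitriplet. Put $\mu_n=\sum\pm h_i^n$, with the lower sign for antitriplets. Let $d$ denote $6Y$ on a doublet, and let $K$ and $K'$ be the traces of $(6Y)^2$ and $(6Y)^3$ in $F$. The terms $wy^2$, $uvy$, $v^2y$, $uy^3$ and $vy^3$ of (9) give
$$a_3K=12k_3\mu_2-18k_2a_3,\qquad k_3\textstyle\sum d=k_2(a_3-\mu_1),\qquad (k_2-k_3)\sum d=0,$$
$$k_3K'+3\mu_1K=12k_3\mu_3-54k_2a_3,\qquad k_2K'+3K\textstyle\sum d-12k_3\sum d^3=-24k_2a_3 .$$

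Let $k_3=1$, and conjugate $F$ if necessary so that $a_3=1$. If $k_2=3$, these equations give $h=1$ and $K<0$, which is impossible. If $k_2=1$, elimination gives
$$(h-1)^2(h+2)=0,\qquad K=12h^2-18 .$$
So $h=-2$, $d=3$ and $K=30$, and all singlets are neutral. Thus *$k_3=1$ forces the canonical embedding, for every $N$ and $V$.*

For $N\le11$, an odd $k_3>1$ requires a single sextet or three (anti)triplets. The sextet has $a_3=\pm7$ and $a_{32}=0$, contradicting (10). If $SU(2)$ acts on the triplets, then $(|a_{32}|,k_2)$ is $(1,\le4)$ or $(4,\le13)$. In both cases $|k_2a_3-36a_{32}|>3$, again contradicting (10). The remaining case has one doublet and no singlets. There $d=0$ and $\mu_1=a_3$, so that $\mathrm{Tr}_F\,6Y=3a_3\neq0$. This settles $N\le11$.

*Representations allowed for $N\ge12$.* The reduction in this step is that of Eichten, Kang and Koh [10]. The index increases with each Dynkin label $\lambda_j$. Superadditivity of the Casimir gives
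$$\ell\ge\dim\cdot\sum_j\lambda_j\,\frac{j(N-j)}{N(N-1)} .$$

Apart from $S^2F$, its conjugate and the adjoint, a highest weight $\omega_i+\omega_j$ with $i\le j$ has dimension
$$\frac{j-i+1}{N+1}\binom{N+1}{i}\binom{N+1}{j+1}\ge\frac{N(N^2-1)}3 .$$
It therefore has $\ell\ge(N+1)(3N-5)/3>11N$. The weights $2\omega_1+\omega_{N-1}$ and $4\omega_1$ also exceed the bound. This leaves $\Lambda^jF$, $S^2F$, $S^3F$ and their conjugates.

For $\Lambda^jF$ and $S^2F$, the anomaly is at most $8/7$ of the index. Cancelling the anomaly of a constituent therefore costs at least $7/8$ of that anomaly in index. The relevant values are:

| Representation | Index | Anomaly/index |
|---|---|---|
| $\Lambda^jF$ | $\binom{N-2}{j-1}$ | $(N-2j)/(N-2)$ |
| $S^3F$ | $(N+2)(N+3)/2$ | $(N+6)/(N+2)$ |

They exclude $S^3F$, all $\Lambda^jF$ with $4\le j<N/2$, and $\Lambda^3F$ for $N\ge18$.

*Three-index tensors.* Suppose that $N\le17$ and that $V$ contains $\Lambda^3F$ with net multiplicity $n_3\ne0$. Let $n_S$ be the net multiplicity of $S^2F$. Let $F$ contain $n_+$ colour triplets and $n_-$ antitriplets. By (1), $V$ must be self-conjugate under colour.

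Evaluate the characters on $\mathrm{diag}(qx,x^{-2},x/q)$, and write $F=\sum_jF_j(x)q^j$. Each coefficient $V_j(x)$ must be invariant under $x\to1/x$. The parts of positive degree in $q$ are
$$3:\ qx,\qquad 6:\ q^2x^2+qx^{-1},\qquad 8:\ q^2+q(x^3+x^{-3}),\qquad 10:\ q^3x^3+q^2+q(x^3+x^{-3}).$$
We go through the possible colour contents other than triplets, up to conjugation.

- A $15$ or $15'$ has $a_3=14$ or $77$, and $a_{32}=0$. A $10$ together with a sextet has even $k_3$. Both contradict (10).
- For a $10$ alone, $V_6=n_3x^3F_1+n_Sx^6$. Symmetry forces $n_\pm=0$, and then $a_3=27$ with $a_{32}=0$, contradicting (10).
- For two representations among $6,\bar6,8$, we have $V_5=n_3x^eF_1$ with $e$ even. The mean exponent of $F_1$ lies in $[-1,1]$. Symmetry forces $e=0$ and $n_+=n_-$, so $a_3=0$.
- For one octet, $V_4=n_3\Lambda^2F_1+n_S$. Its exponents must sum to zero, and again $a_3=0$.
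- For one sextet, $V_4=n_3x^2\Lambda^2F_1+n_Sx^4$. Symmetry forces $n_+=n_S=0$, so $m=m'$. Equation (10) becomes $(5+n_-)(7-n_-)=31-n_-$. Thus $n_-=4$ and $N\ge18$.

Only triplets remain, and we may take $n_+>n_-$. The net numbers of colour $15$'s and $10$'s in $V$ are
$$\tfrac12n_3n_+n_-(n_+-n_-)\qquad\text{and}\qquad n_3\left[\tbinom{n_+}3-\tbinom{n_-}3\right].$$
Both must vanish, and $n_++n_-$ is odd. Hence $k_3=1$, and the embedding is canonical.

*Two-index tensors.* In every remaining case the theorem of [5] applies. For the embeddings (3), equation (10) gives $m=3/[k_2(n_+-n_-)]$ and $m'=mk_3$. Thus $V$ contains $m(k_3+1)/2$ copies of $\Lambda^2F$ and $m(k_3-1)/2$ copies of $S^2\bar F$. It follows that
$$\ell\ge m(k_3N-2),$$
with equality when $F$ has no neutral singlets. The bound $\ell\le11N$ requires $mk_3\le11$, and $\ell\le6N$ requires $mk_3\le6$. Together with $n_-\ge k_2$, these give exactly the lists in Theorem 2, which completes the proof.

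The smallest instance of the supersymmetric exception is the $SU(20)$ model of [5], with $\ell=98$. It requires $\alpha_3^{-1}=5\alpha_2^{-1}$ at unification. With the one-loop coefficients of the minimal supersymmetric standard model used in [2],
$$\alpha_3^{-1}\simeq8.5+3t,\qquad \alpha_2^{-1}\simeq29.6-t,\qquad t=\frac1{2\pi}\ln\frac{\mu}{M_Z}.$$
Below the Planck scale $t<6.3$, so the ratio stays below $1.2$. In an asymptotically free supersymmetric theory with this low-energy spectrum and small thresholds, the normalization imposed in [2] is therefore forced. Theorem 1 shows that simple unification and the observed families would not force it by themselves.

[Both theorems concern the gauge group and the chiral fermions. We have not constructed Higgs potentials or realistic mass matrices.]

## References

[1] P. Agrawal, M. Nee and M. Reig, JHEP 10 (2022) 141.

[2] B. Ananthanarayan and P. Minkowski, *Status of supersymmetric grand unified theories*, hep-ph/9702279.

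[3] H. Georgi and S. L. Glashow, Phys. Rev. Lett. 32 (1974) 438; H. Georgi, H. R. Quinn and S. Weinberg, Phys. Rev. Lett. 33 (1974) 451.

[4] R. M. Fonseca, Nucl. Phys. B 897 (2015) 757, arXiv:1504.03695.

[5] P. Agrawal, M. Nee and M. Reig, *A new GUT*, arXiv:2611.24671.

[6] J. C. Pati and A. Salam, Phys. Rev. D 10 (1974) 275.

[7] See, e.g., H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986; S. Bosch, U. Güntzer and R. Remmert, *Non-Archimedean Analysis*, Springer, 1984.

[8] T. Ekedahl, Comment. Math. Univ. St. Paul. 40 (1991) 53; B. Poonen, Duke Math. J. 118 (2003) 353.

[9] For the group theory see, e.g., R. Slansky, Phys. Rep. 79 (1981) 1.

[10] E. Eichten, K. Kang and I.-G. Koh, J. Math. Phys. 23 (1982) 2529; for a recent study see K. Beck and P. Draper, arXiv:2609.21129.
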